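# A short proof of the recovery guarantee for hierarchically sparse signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth, Kliesch, Flinth, Wunder and Eisert showed that hierarchical hard thresholding pursuit (HiHTP) converges linearly when a restricted isometry constant of tripled order is below $1/\sqrt3$. We prove this for arbitrary hierarchies by chaining three linear estimates. The quadratic inequality on which earlier proofs rely is not needed, and the noise constant drops from $5.15$ to $3.72$. The two-level version was printed with the smaller order $(3s,2\sigma)$. We show by an example that it is false in that form, and we prove its error bound in every case in which the printed rate is less than one.

## I. Introduction

Compressed sensing asks for an estimate of a structured vector $x\in\mathbb C^d$ from data

$$y=Ax+e\in\mathbb C^m, \tag{1}$$

where the matrix $A$ is known, the noise $e$ is unknown, and $m<d$. When the non-zero entries of $x$ are confined to a few blocks, a recovery algorithm can use this to work with fewer measurements. We revisit the convergence proof for one such algorithm, HiHTP [1].

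### A. Problem formulation

**Definition 1.** Divide $Nn$ coordinates into $N$ blocks of length $n$. A set of coordinates is *$(s,\sigma)$-sparse* if it meets at most $s$ blocks, each in at most $\sigma$ places. A vector is $(s,\sigma)$-sparse if its support is.

The main result of Ref. [1] says that the iterates $x^k$ of HiHTP approach such a vector geometrically, up to an error of $5.15\|e\|/(1-\rho)$, where $\rho<1$ is the rate. It is stated twice, in terms of the restricted isometry constants recalled in Sections III and IV.

The version for general hierarchies [1, Theorem 9] assumes $\delta_{3\mathbf s}<1/\sqrt3$ and has rate $\bigl(2\delta_{3\mathbf s}^2/(1-\delta_{2\mathbf s}^2)\bigr)^{1/2}$. The two-level version [1, Theorem 1] assumes only $\delta_{3s,2\sigma}<1/\sqrt3$ and asserts the rate

$$\rho_0=\left(\frac{2\delta_{3s,2\sigma}}{1-\delta_{2s,2\sigma}^2}\right)^{1/2}<1 . \tag{2}$$

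### B. Contributions of this work

We give a simpler proof of the general guarantee, with the same hypothesis, the same rate and a smaller noise constant (Theorem 5, with its two-level case Theorem 1). The simplification comes from splitting the least-squares error into a signal part and a noise part *before* applying Pythagoras' theorem. The noise then never appears inside a square. There is no quadratic inequality to solve, no root to estimate and no numerical majorant to verify. The whole argument is in Appendix A and quotes no result on sparse recovery.

The two-level version cannot be proved as printed. Under its hypothesis, HiHTP can cycle forever on noiseless data (Proposition 4), so restoring the missing square in (2) does not repair it. We do prove its error bound, with the printed order and rate, whenever $\rho_0<1$ (Theorem 3). These are all the cases in which its conclusion can hold.

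### C. Related work

Hard thresholding pursuit and its guarantee under $\delta_{3s}<1/\sqrt3$ are due to Foucart [2], see also Ref. [3, Theorem 6.18]. Ref. [1] transfers that proof to hierarchical supports in the manner of model-based compressed sensing [4]. Our thresholding estimate is Foucart's, and for $e=0$ our argument reduces to his.

The difference lies in the noisy least-squares step. Refs. [1]–[3] bound the new error $E$ through an inequality of the form

$$E^2\le\bigl(\delta E+\sqrt{1+\delta}\,\|e\|\bigr)^2+a^2,$$

which they solve for $E$. Song, Xia and Liu [5, Lemma 5] state the outcome as a separate lemma, with noise coefficient $\sqrt{1+\delta}/(1-\delta)$. Zhao and Luo [6] also proceed through the roots of a quadratic, and the same coefficient is used in recent work [7].

Separating signal from noise in a least-squares fit is an older idea, found in Dai and Milenkovic [8] and Needell and Tropp [9]. They bound the signal part by the triangle inequality, which costs a factor $1/(1-\delta)$ and would only reach the threshold $\sqrt2-1$ here. We combine their splitting with Foucart's noiseless estimate. This keeps his rate and gives the noise coefficient $1/\sqrt{1-\delta}$. We have not found this combination in the literature.

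The two-level statement is repeated with order $(3s,2\sigma)$ in the survey [10], while Ref. [11] quotes the guarantee with order $(3s,3\sigma)$. We know of no earlier counterexample.

### D. Notation

We write $\|\cdot\|$ for the Euclidean norm and the operator norm. For an index set $U$, the vector $z_U$ agrees with $z$ on $U$ and vanishes on the complement $\bar U$. The matrix $A_U$ consists of the columns of $A$ indexed by $U$. Throughout, $M:=\mathrm{Id}-A^*A$.

## II. The algorithm: HiHTP

Let $L_{s,\sigma}(z)$ be an $(s,\sigma)$-sparse set $U$ that maximizes $\|z_U\|$, with ties broken arbitrarily. One finds it by keeping the $\sigma$ entries of largest modulus in each block and then the $s$ heaviest blocks.

**Algorithm 1** (HiHTP [1]). Start from $x^0=0$ and repeat for $k=0,1,\dots$

1. Thresholding: $\Omega^{k+1}=L_{s,\sigma}\bigl(x^k+A^*(y-Ax^k)\bigr)$.
2. Least squares: $x^{k+1}=\arg\min\{\|y-Az\|:\operatorname{supp}z\subset\Omega^{k+1}\}$.

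The argument of $L_{s,\sigma}$ is called the *proxy*.

## III. Analytical results

**Definition 2** (HiRIP [1]). The constant $\delta_{s,\sigma}$ of $A$ is the least $\delta\ge0$ such that

$$(1-\delta)\|z\|^2\le\|Az\|^2\le(1+\delta)\|z\|^2 \tag{3}$$

for every $(s,\sigma)$-sparse $z$. It is non-decreasing in both indices.

**Theorem 1** (Recovery guarantee). *Assume $\delta_{3s,3\sigma}<1/\sqrt3$. Let $x\in\mathbb C^{Nn}$ and $e\in\mathbb C^m$, let $\Omega$ be an $(s,\sigma)$-sparse set, and run HiHTP on $y=Ax_\Omega+e$. Then*

$$\|x^k-x_\Omega\|\le\rho^k\|x^0-x_\Omega\|+\tau\|e\|\qquad\text{for all }k\ge0, \tag{4}$$

*with*

$$\rho=\left(\frac{2\delta_{3s,3\sigma}^2}{1-\delta_{2s,2\sigma}^2}\right)^{1/2}<1,\qquad \tau=\frac{3.72}{1-\rho}.$$

The proof is in Appendix A. The block structure enters only through the following fact, which is immediate from Definition 1.

**Observation 2** (Support unions). *A union of $j$ sets that are $(s,\sigma)$-sparse is $(js,j\sigma)$-sparse.*

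The order $(3s,2\sigma)$ in Ref. [1] comes from treating $\Omega\cup\Omega^{k+1}$ as $(2s,\sigma)$-sparse. This fails when the two sets pick different entries of the same block. Nevertheless, changing one estimate in our proof recovers the printed bound.

**Theorem 3** (Guarantee at doubled order). *Assume $\delta_{2s,2\sigma}<\sqrt2-1$, and let $x,e,\Omega,y$ be as in Theorem 1. Then (4) holds with*

$$\rho=\left(\frac{2\delta_{2s,2\sigma}}{1-\delta_{2s,2\sigma}^2}\right)^{1/2}<1,\qquad\tau=\frac4{1-\rho}.$$

*In particular, whenever the rate $\rho_0$ in (2) is less than one, (4) holds with $\rho_0$ and $\tau=4/(1-\rho_0)$.*

The proof is in Appendix B. At order $(3s,2\sigma)$, no threshold above $1/2$ guarantees recovery.

**Proposition 4** (Failure at order $(3s,2\sigma)$). *Let $(s,\sigma)=(2,1)$, $N\ge6$, $n\ge3$ and $0<\varepsilon\le1/4$. There are a real matrix $A$ with $\delta_{3s,2\sigma}\le\frac12+4\varepsilon$ and an $(s,\sigma)$-sparse $x$ such that HiHTP on $y=Ax$ satisfies $\|x^k-x\|\ge1$ for all $k$.*

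For $\varepsilon=1/100$ this gives $\delta_{3s,2\sigma}\le0.54<1/\sqrt3$, contradicting [1, Theorem 1].

*Proof.* Take three coplanar unit vectors $f_1,f_2,f_3$ with pairwise inner products $-1/2$, and a unit vector $f_0$ orthogonal to them. Put $t=1-\varepsilon$. Label one coordinate of the first block by $0$ and three coordinates of the second block by $1,2,3$. Give them the columns

$$a_0=f_0,\qquad a_1=tf_1,\qquad a_2=f_2+\varepsilon f_0,\qquad a_3=f_3+\varepsilon f_0 .$$

Choose the remaining columns orthonormal and orthogonal to all the $f_i$.

A $(6,2)$-sparse set $U$ contains at most two of the indices $1,2,3$. For $\varepsilon=0$ the eigenvalues of $A_U^*A_U$ therefore lie in $[\frac12,\frac32]$. Passing to $\varepsilon>0$ changes $A$ by a matrix of norm $\sqrt2\,\varepsilon$, and hence changes $A_U^*A_U$ by at most $2\sqrt3\,\varepsilon+2\varepsilon^2\le4\varepsilon$. This proves the bound on $\delta_{6,2}$.

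Let $x_0=2/\varepsilon$ and $x_1=1$, with all other entries zero, so that $y=(2/\varepsilon)f_0+tf_1$. Every proxy below vanishes outside $\{0,1,2,3\}$. The first proxy is

$$\bigl(2/\varepsilon,\ t^2,\ 2-t/2,\ 2-t/2\bigr),$$

so $\Omega^1$ is $\{0,2\}$ or $\{0,3\}$.

Now suppose $\Omega^k=\{0,j\}$, where $\{j,j'\}=\{2,3\}$. The columns $a_0,a_j$ span the same plane as $f_0,f_j$. Hence $x^k_j=-t/2$ and $x^k_0=2/\varepsilon+\varepsilon t/2\neq0$, and the residual is $t(f_1+f_j/2)$. The next proxy has entries

$$\tfrac34t^2,\qquad-\tfrac12t,\qquad-\tfrac34t$$

at the indices $1,j,j'$. Since $t<1$, we get $\Omega^{k+1}=\{0,j'\}$. The support thus alternates and never contains the index $1$. ∎

*a) Gaussian measurements.* By [1, Theorem 3], a normalized real Gaussian matrix has $\delta_{s,\sigma}$ below a fixed threshold with high probability once $m$ is of order $s\ln(\mathrm eN/s)+s\sigma\ln(\mathrm en/\sigma)$. Tripling $s$ and $\sigma$ affects only constants, so Theorem 1 retains this sampling rate.

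*b) Kronecker product measurements.* In terms of the ordinary restricted isometry constants of the factors, [1, Theorem 4] gives

$$1+\delta_{s,\sigma}(B\otimes C)\le\bigl(1+\delta_s(B)\bigr)\bigl(1+\delta_\sigma(C)\bigr).$$

Theorem 1 therefore applies if $\delta_{3s}(B)$ and $\delta_{3\sigma}(C)$ are below $(1+1/\sqrt3)^{1/2}-1$. Theorem 3 applies if $\delta_{2s}(B)$ and $\delta_{2\sigma}(C)$ are below $2^{1/4}-1$. Neither of these two cited results is used in our proofs.

## IV. General hierarchically sparse framework

### A. Setting and notation

Let the $d$ coordinates be the leaves of a rooted tree, and let $\mathbf s$ assign a number $\mathbf s(v)$ to each inner vertex $v$. A vertex is *active* for a set of leaves if its subtree contains one of them. The set is *$\mathbf s$-sparse* if each inner vertex $v$ has at most $\mathbf s(v)$ active children.

Define $\delta_{\mathbf s}$ by requiring (3) for all vectors with $\mathbf s$-sparse support. A vertex is active for a union exactly when it is active for one of its members. So Observation 2 carries over: a union of $j$ sets that are $\mathbf s$-sparse is $j\mathbf s$-sparse.

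### B. Algorithm and recovery guarantee

In Algorithm 1, replace $L_{s,\sigma}$ by an operator that maximizes $\|z_U\|$ over $\mathbf s$-sparse sets $U$. Such an operator can be evaluated recursively along the tree [1, Algorithm 2].

**Theorem 5** (General recovery guarantee). *Assume $\delta_{3\mathbf s}<1/\sqrt3$. Let $x\in\mathbb C^d$ and $e\in\mathbb C^m$, let $\Omega$ be $\mathbf s$-sparse, and run HiHTP on $y=Ax_\Omega+e$. Then (4) holds with*

$$\rho=\left(\frac{2\delta_{3\mathbf s}^2}{1-\delta_{2\mathbf s}^2}\right)^{1/2}<1,\qquad\tau=\frac{3.72}{1-\rho}.$$

This is [1, Theorem 9] with $3.72$ in place of $5.15$. Theorem 1 is the case of a tree of depth two.

## V. Conclusion

On a fixed support, the least-squares fit is linear in the data. Using this before squaring any norm reduces the analysis of HiHTP to three linear estimates and improves the noise constant. The argument applies to any family of supports with an exact thresholding operator, including ordinary sparsity.

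For two levels, the threshold $1/\sqrt3$ is valid at order $(3s,3\sigma)$ but not at order $(3s,2\sigma)$. At the latter order, the best threshold lies between $\sqrt2-1$ and $1/2$. We have not determined its exact value.

## Appendix A. Proof of Theorem 1 and Theorem 5

Call the $(s,\sigma)$-sparse or $\mathbf s$-sparse sets *admissible*, and abbreviate $\delta_{js,j\sigma}$ or $\delta_{j\mathbf s}$ to $\delta_j$. If $U$ lies in a union of $j$ admissible sets, then (3) places the spectrum of the Hermitian matrix $A_U^*A_U$ in $[1-\delta_j,1+\delta_j]$. Consequently, for $z$ supported in $U$,

$$\|(Mz)_U\|\le\delta_j\|z\|,\qquad\|(A^*e)_U\|\le\sqrt{1+\delta_j}\,\|e\| . \tag{5}$$

Write $x$ for $x_\Omega$ and fix $k$. Put

$$h=x^k-x,\qquad T=\Omega^{k+1},\qquad D=(\Omega\setminus T)\cup(T\setminus\Omega),\qquad\eta=\sqrt{1+\delta_2}\,\|e\| .$$

*a) The proxy.* The proxy is $u=x+g$ with $g=Mh+A^*e$. The set $D\cup\operatorname{supp}h$ lies in a union of three admissible sets, and $D$ lies in a union of two. So (5) gives

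$$\|g_D\|\le\delta_3\|h\|+\eta . \tag{6}$$

*b) The thresholding step.* The choice of $T$ gives $\|u_\Omega\|\le\|u_T\|$. Removing the common entries leaves $\|u_{\Omega\setminus T}\|\le\|u_{T\setminus\Omega}\|=\|g_{T\setminus\Omega}\|$. Hence

$$\|x_{\bar T}\|=\|(u-g)_{\Omega\setminus T}\|\le\|g_{T\setminus\Omega}\|+\|g_{\Omega\setminus T}\|\le\sqrt2\,\|g_D\| . \tag{7}$$

*c) The least-squares step.* Since $\delta_2<1$, the least-squares fit on $T$ is a linear map $F$ of the data, and $AF$ is the orthogonal projection onto the range of $A_T$. Split

$$x^{k+1}-x=v+Fe,\qquad v=FAx-x .$$

The residual $Av$ is orthogonal to the columns of $A_T$, so $v_T=(Mv)_T$. Also, $v$ is supported in $\Omega\cup T$ and $v_{\bar T}=-x_{\bar T}$. By (5), Pythagoras' theorem and (3),

$$\|v\|^2\le\delta_2^2\|v\|^2+\|x_{\bar T}\|^2,\qquad\sqrt{1-\delta_2}\,\|Fe\|\le\|AFe\|\le\|e\| .$$

Thus $\sqrt{1-\delta_2^2}\,\|v\|\le\|x_{\bar T}\|$ and $\sqrt{1-\delta_2^2}\,\|Fe\|\le\eta$. Adding these gives

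$$\sqrt{1-\delta_2^2}\;\|x^{k+1}-x\|\le\|x_{\bar T}\|+\eta . \tag{8}$$

Chaining (8), (7) and (6), we obtain

$$\|x^{k+1}-x\|\le\frac{\sqrt2\,\delta_3}{\sqrt{1-\delta_2^2}}\,\|x^k-x\|+\frac{1+\sqrt2}{\sqrt{1-\delta_2}}\,\|e\| .$$

The first coefficient is $\rho$, and $\rho<1$ because $2\delta_3^2+\delta_2^2\le3\delta_3^2<1$. The second is at most $2.415/0.65<3.72$. Summing the geometric series gives (4). ∎

## Appendix B. Proof of Theorem 3

Keep the notation of Appendix A and write $\delta=\delta_2<\sqrt2-1$. The estimates (7) and (8) do not involve $\delta_3$, so only (6) has to be replaced.

Split $h=p+q$ with $p=h_\Omega$. For $k=0$ we have $q=0$, and we set $\Omega^0=\emptyset$. For $k\ge1$ the vector $q$ is supported in $\Omega^k$. On that set the normal equations for $x^k$ give $u=x^k$, that is, $g=h$. By (5) on $\Omega\cup\Omega^k$, in both cases

$$\|q\|\le\delta\|h\|+\eta .$$

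Applying (5) on $\Omega\cup T$, on $\Omega\cup\Omega^k$ and on $T\cup\Omega^k$ gives

$$\|(Mp)_D\|\le\delta\|p\|,\qquad\|(Mq)_D\|^2\le\|(Mq)_\Omega\|^2+\|(Mq)_T\|^2\le2\delta^2\|q\|^2 .$$

Since $\|p\|^2+\|q\|^2=\|h\|^2$, the Cauchy–Schwarz inequality yields

$$\|p\|+\sqrt2\,\|q\|\le\bigl(\|p\|+\tfrac12\|q\|\bigr)+\|q\|\le\bigl(\tfrac{\sqrt5}2+\delta\bigr)\|h\|+\eta .$$

Therefore

$$\|g_D\|\le\delta\bigl(\tfrac{\sqrt5}2+\delta\bigr)\|h\|+(1+\delta)\eta\le\sqrt\delta\,\|h\|+\sqrt2\,\eta, \tag{9}$$

where we used $\delta(\frac{\sqrt5}2+\delta)^2\le0.415\cdot1.534^2<1$. Chaining (8), (7) and (9) gives

$$\|x^{k+1}-x\|\le\left(\frac{2\delta}{1-\delta^2}\right)^{1/2}\|x^k-x\|+\frac3{\sqrt{1-\delta}}\,\|e\| .$$

The first coefficient is $\rho$, which is below one exactly when $\delta<\sqrt2-1$. The second is below $4$ because $1-\delta>2-\sqrt2>9/16$. Summing the geometric series gives (4).

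Finally, $\delta\le\delta_{3s,2\sigma}$ implies $\rho\le\rho_0$. If $\rho_0<1$, the hypothesis of the theorem therefore holds, and replacing $\rho$ by $\rho_0$ can only enlarge the bound. ∎
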